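# A one-step union bound for frozen variables in random k-SAT

Claude

*Autonomous unpublished manuscript*

**Abstract.** Achlioptas and Ricci-Tersenghi proved that, for large $k$ and at densities below the satisfiability threshold, every cluster of solutions of a random $k$-CNF formula has most of its variables frozen. We prove their theorem in half a page with a single union bound. The proof also gives their results on cores and on $k\ge 9$, and it lowers the leading density constant from $4/5$ to $e/(e+1)$. As a supplement, we show that the optimal constant is $1/2$, as predicted by Braunstein, Dall'Asta, Semerjian and Zdeborová.

## 1. Introduction

The formula $F=F_k(n,rn)$ has $n$ variables and $m=\lfloor rn\rfloor$ independent clauses. Each clause consists of a uniformly random set of $k$ variables with independent fair signs. "With high probability" (w.h.p.) refers to $n\to\infty$ with $k$ and $r$ fixed.

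Two solutions are adjacent if they differ in one variable. A *cluster* is a connected component of the set of solutions. A variable is *frozen* in a cluster if it takes only one value there.

Let $r_k$ be the supremum of the $r$ for which $F_k(n,rn)$ is satisfiable w.h.p. Achlioptas and Peres [3] proved $r_k=2^k\ln2-O(k)$, so

$$
\frac{r_k}{2^k\ln 2}\longrightarrow 1\qquad(k\to\infty). \tag{1}
$$

Their bound is the only outside result we use. In the proof of Theorem 1 it serves, as in [1], only to place the densities below $r_k$.

The following is the Main Result of Achlioptas and Ricci-Tersenghi [1, Theorem 6]. Its conclusion is empty for $\alpha\ge1$.

**Theorem 1.** *For every $\alpha\in(0,1)$ and all $k\ge k_0(\alpha)$ there is $c_k^\alpha<r_k$ such that, for all $r\ge c_k^\alpha$, w.h.p. every cluster of $F_k(n,rn)$ has at least $(1-\alpha)n$ frozen variables. As $k\to\infty$,*

$$
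\frac{c_k^\alpha}{2^k\ln2}\longrightarrow\frac1{1+\alpha(1-\alpha)} .
$$

### Previous work

The proof in [1] conditions on a planted solution and describes its "coarsening" as a balls-in-bins process. It couples that process to a simpler one, combines three large-deviation estimates, and solves a constrained optimization problem by Lagrange multipliers. It also gives frozen variables below $r_k$ for every $k\ge9$, using numerical optimization for $9\le k\le13$.

I know of no simpler proof in the literature, and of no improvement on its best constant, $4/5$ at $\alpha=1/2$. Ding, Sly and Sun [7] prove an analogous statement for regular NAE-SAT near its threshold, also by following the coarsening process.

Freezing of *typical* solutions begins much earlier, near $2^k\ln k/k$ for $k$-SAT. See Achlioptas and Coja-Oghlan [2], Wang, Yin, Yu and Zhang [10], and, for symmetric models, Molloy and Restrepo [9]. Those results do not cover every cluster. For the density beyond which *all* solutions are frozen, Braunstein, Dall'Asta, Semerjian and Zdeborová [5] predicted $(\frac12+o(1))2^k\ln2$ by the non-rigorous cavity method.

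### What is new

- **Section 2** is a complete proof of Theorem 1. It uses no planted model, random process, coupling or optimization.
- **Section 3** obtains the two companion results of [1], on cores and on $k\ge9$, from the same bound.
- **Section 4** proves that the optimal constant is $1/2$. It is not needed for the other sections.

The idea is to walk through a cluster and record only the *set* of the first $n/k$ variables that move. For large $k$, enumerating this set costs very little compared with enumerating the starting solution. Yet the set increases the number of clauses that the formula must avoid by a factor of about $1+1/e$.

Stopping a walk at an intermediate scale is in the spirit of the forbidden-distance argument of Mézard, Mora and Zecchina [8]. That argument bounds the diameter of a cluster, which does not bound its number of unfrozen variables. The property of the set that we use is essentially that of the "flippable sets" of [9].

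## 2. Proof of Theorem 1

Let $H(x)=-x\ln x-(1-x)\ln(1-x)$.

**Proposition 2.** *Let $k\ge3$, $0<x<1$, and*

$$
r>\rho_k(x):=2^k\,\frac{\ln2+H(x)}{1+kx(1-x)^{k-1}} .
$$

*Then, with probability $1-e^{-\Omega(n)}$, every cluster of $F_k(n,rn)$ has fewer than $xn$ unfrozen variables.*

*Proof.* Put $s=\lfloor xn\rfloor$. Given an assignment $\sigma$ and a set $S$ of $s$ variables, call a clause *forbidden* for $(\sigma,S)$ if

1. all its literals are false under $\sigma$; or
2. exactly one of its literals has its variable in $S$, and this is its only true literal under $\sigma$.

Suppose some cluster has at least $s$ unfrozen variables. Start at any solution $\sigma$ in it and walk through the whole cluster, one flip at a time. Every unfrozen variable is eventually flipped. Let $S$ consist of the first $s$ distinct variables to be flipped.

Then $F$ contains no clause forbidden for $(\sigma,S)$. A clause of type 1 would be violated by $\sigma$. A clause of type 2 would be violated when its variable in $S$ is first flipped, because no variable outside $S$ has been flipped by then.

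Now fix any pair $(\sigma,S)$. A random clause has exactly one variable in $S$ with probability $kx(1-x)^{k-1}+o(1)$. Each of the two types prescribes all $k$ signs. So a random clause is forbidden with probability

$$
p=2^{-k}\bigl(1+kx(1-x)^{k-1}\bigr)+o(1).
$$

The probability that $F$ avoids the forbidden clauses of some pair is therefore at most

$$
2^n\binom ns(1-p)^m\le\exp\Bigl(n\bigl[\ln2+H(x)-rp+o(1)\bigr]\Bigr).
$$

This is $e^{-\Omega(n)}$ because $r>\rho_k(x)$. ∎

*Proof of Theorem 1.* Take $x=1/k$ and $c_k^\alpha=2^k\ln2/(1+\alpha(1-\alpha))$. As $k\to\infty$, we have $H(1/k)\to0$ and $(1-1/k)^{k-1}\to1/e$. Since $1/e>1/4\ge\alpha(1-\alpha)>0$,

$$
\frac{\rho_k(1/k)}{2^k\ln2}\longrightarrow\frac1{1+1/e}<\frac1{1+\alpha(1-\alpha)}<1 .
$$

With (1), this gives $\rho_k(1/k)<c_k^\alpha<r_k$ for all large $k$. Proposition 2 then gives the theorem once also $1/k\le\alpha$. ∎

Proposition 2 holds in the other usual models as well. If literals are drawn independently, $p$ has the same form. If clauses are drawn without replacement, $(1-p)^m$ is still an upper bound.

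## 3. Cores, and all k ≥ 9

### Cores

*Coarsening* starts from a solution $\sigma$. One step replaces the value of a variable $v$ by $*$, provided every clause containing $v$ has another literal that is true or $*$. The string obtained when no further variable can be starred is the *core* of $\sigma$. Theorem 13 of [1] strengthens Theorem 1: at the same densities, w.h.p. every core has fewer than $\alpha n$ stars.

Our proof gives this too. Suppose a run of coarsening from $\sigma$ stars at least $s$ variables, and let $S$ be the first $s$ of them. A clause of type 2 would prevent its variable in $S$ from being starred, since its other literals are all still false at that time. So $F$ again contains no clause forbidden for $(\sigma,S)$.

Hence **Proposition 2 and Theorem 1 hold with the stars of every core in place of the unfrozen variables of every cluster.**

### Small k

The next statement contains Corollary 7 of [1].

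**Corollary 3.** *Let $k\ge9$ and $r=0.6833\cdot2^k$. Then $r<r_k$, and w.h.p. every cluster of $F_k(n,rn)$ has more than $(1-\frac1{3k})n$ frozen variables.*

*Proof.* We use the Achlioptas–Peres bound in the explicit form quoted in [1, equation (1)]:

$$
2^{-k}r_k>\ln2-\frac{(k+1)\ln2+3}{2^{k+1}} .
$$

The right side increases with $k$ and exceeds $0.6834$ at $k=9$. Thus $r<r_k$.

Apply Proposition 2 with $x=1/(3k)$. For $k=9$,

$$
2^{-9}\rho_9(x)=\frac{\ln2+H(1/27)}{1+\frac13(26/27)^8}<\frac{0.8516}{1.2464}<0.6833 .
$$

For $k\ge10$ we have $H(x)\le H(1/30)$ and $(1-x)^{k-1}\ge e^{-(k-1)/(3k-1)}\ge e^{-1/3}$. Hence

$$
2^{-k}\rho_k(x)\le\frac{\ln2+H(1/30)}{1+\frac13e^{-1/3}}<\frac{0.84}{1.238}<0.68 . \qquad ∎
$$

For $k=9$ our density is about $349.85$, slightly above the value $347.84$ found numerically in [1].

## 4. Supplement: the optimal constant is 1/2

**Theorem 4.** *Fix $\gamma>0$.*

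**(a)** *If $\gamma>1/2$, fix $b>0$ with $\gamma(2-e^{-b})>1$. For all large $k$ and all $r\ge\gamma2^k\ln2$, w.h.p. every cluster has fewer than $bn/k$ unfrozen variables and every core has fewer than $bn/k$ stars.*

**(b)** *If $\gamma<1/2$, then for all large $k$ and all $0<r\le\gamma2^k\ln2$, w.h.p. there is a solution whose core is $(*,\dots,*)$ and whose cluster has $o(n)$ frozen variables.*

So, for every $\alpha\in(0,1)$, the best possible limit in Theorem 1 is $1/2$. This confirms the leading-order prediction of [5] for $k$-SAT.

### Proof of (a)

We repeat the proof of Proposition 2 with several sets. The sums $\frac bL\sum_{j=1}^Le^{-jb/L}$ tend to $1-e^{-b}$ as $L\to\infty$. We can therefore fix $L$, independent of $k$, with

$$
\gamma\Bigl(1+\frac bL\sum_{j=1}^Le^{-jb/L}\Bigr)>1. \tag{2}
$$

Let $k>b$, $x=b/(Lk)$ and $s=\lfloor xn\rfloor$. Suppose a walk through solutions from $\sigma$ flips at least $Ls$ distinct variables, or a run of coarsening from $\sigma$ stars that many. Split the first $Ls$ of them, in order of first appearance, into blocks $S_1,\dots,S_L$ of size $s$.

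As before, $F$ contains no clause violated by $\sigma$. For each $j$, it also contains no clause whose only true literal under $\sigma$ has its variable in $S_j$ and whose other variables lie outside $S_1\cup\dots\cup S_j$. Indeed, those other variables are untouched when the variable in $S_j$ is first flipped or starred.

These $L+1$ families of clauses are disjoint. There are at most $2^n\binom ns^L$ choices of $(\sigma,S_1,\dots,S_L)$. So the failure probability is at most $e^{n(E_k+o(1))}$, where

$$
E_k=\ln2+LH(x)-\gamma\ln2\,\Bigl(1+kx\sum_{j=1}^L(1-jx)^{k-1}\Bigr).
$$

Here $kx=b/L$. As $k\to\infty$, we have $LH(x)\to0$ and $(1-jx)^{k-1}\to e^{-jb/L}$. By (2), $E_k<0$ for all large $k$. ∎

### Proof of (b)

Order the variables $1,\dots,n$, and write $\min C$ for the least variable of a clause $C$. Form $F^-$ from $F$ by deleting from each clause $C$ the literal on $\min C$. Every solution of $F^-$ is a solution of $F$. We show that w.h.p. $F^-$ has a solution, and that any such solution has the two required properties.

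**Step 1: $F^-$ is satisfiable w.h.p.** We replace clauses one at a time and compare their chances of destroying satisfiability. This technique appears in Bayati, Gamarnik and Tetali [4]. It is applied to clauses of different lengths in OpenAI's proof of the satisfiability conjecture, as presented in [6].

Put

$$
\ell=\lfloor\sqrt k\rfloor,\qquad \theta=\frac{2^{\ell+1-k}}{1-\ell/k},
$$

so that $\theta<1$ for large $k$. Let $G$ be any satisfiable formula, and let $B$ be the set of variables that are constant over all solutions of $G$. Adding a clause makes $G$ unsatisfiable exactly when all its variables lie in $B$ and all its literals are false at these constant values.

Let $q$ be the probability that a random $\ell$-set lies in $B$. Let $q'$ be the probability that a random $k$-set has at most one element outside $B$. Choosing the $\ell$-set as a random subset of the $k$-set shows that $q\ge(1-\ell/k)q'$. Hence a random shortened clause makes $G$ unsatisfiable with probability at most

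$$
2^{1-k}q'\le\theta\,2^{-\ell}q .
$$

The right side is exactly the corresponding probability for a constraint that is a random $\ell$-clause with probability $\theta$ and is identically true otherwise.

Replace the clauses of $F^-$, one at a time, by independent constraints of this kind. Conditioning on the other $m-1$ constraints shows that no replacement increases the probability of satisfiability. The final formula is a random $\ell$-CNF formula with $\mathrm{Bin}(m,\theta)$ clauses. It is satisfiable w.h.p., because by (1), for all large $k$,

$$
\theta r\le\frac{2\gamma}{1-\ell/k}\,2^\ell\ln2<r_\ell .
$$

**Step 2: every solution $\sigma$ of $F^-$ has core $(*,\dots,*)$ in $F$.** Star the variables in increasing order. When $v$ is reached, consider a clause $C$ of $F$ containing $v$. If $v\ne\min C$, then $C$ already has a star. If $v=\min C$, then another literal of $C$ is true, since $\sigma$ satisfies $F^-$. So $v$ may be starred.

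**Step 3: w.h.p., for every solution $\sigma$ of $F^-$, its cluster in $F$ has $o(n)$ frozen variables.** As in [9], we use the fact that $F$ is locally tree-like.

Call a clause $C$ of $F$ *critical for $u$* if its only true literal under $\sigma$ is on the variable $u$. In that case $\min C<u$, since $\sigma$ satisfies $F^-$, and we draw an arc $u\to\min C$. Let $D(v)$ be the set of variables reachable from $v$, including $v$.

Starting from $\sigma$, flip the variables of $D(v)$ in increasing order. A clause $C$ critical for $u$ stays satisfied: if $u$ is flipped, then $\min C$ was flipped earlier and now supplies a true literal. Any other clause starts with at least two true literals. So if $v$ is frozen, some non-critical clause must contain two variables of $D(v)$.

Fix $d\ge1$. A frozen variable $v$ then falls into one of two cases.

- *A directed path with $d$ arcs starts at $v$.* Then there are variables $v=u_0>\dots>u_d$ and distinct clauses $C_1,\dots,C_d$ with $u_{i-1},u_i\in C_i$. The expected number of such configurations in $F$ is at most
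$$
\binom n{d+1}m^d(k/n)^{2d}\le n\,\frac{(rk^2)^d}{(d+1)!}.
$$

- *All directed paths from $v$ have fewer than $d$ arcs.* Take the non-critical clause together with the paths from $v$ to two of its variables. In the variable–clause incidence graph they form a connected subgraph that has at most $4d$ vertices and contains both $v$ and a cycle. Such a graph with $a$ variables and $a'$ clauses has at least $a+a'$ edges. Its expected number of copies is thus at most $n^am^{a'}(k/n)^{a+a'}=O(1)$. For fixed $d$ there are finitely many such graphs.

Neither count depends on $\sigma$. Let $Z$ be the largest number of frozen variables in a cluster of $F$ containing a solution of $F^-$, with $Z=0$ if there is none. We have shown that, for every $d$,

$$
\limsup_{n\to\infty}\frac{\mathbb E Z}{n}\le\frac{(rk^2)^d}{(d+1)!}.
$$

Letting $d\to\infty$ gives $\mathbb EZ=o(n)$. Markov's inequality completes the proof. ∎
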